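# A short proof of the Jansen–Tsagkarogiannis convergence theorem for colloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Tsagkarogiannis proved convergence of the cluster expansion for a binary mixture in which the small objects have been integrated out. For spheres, their condition involves the surface of the large objects rather than their volume. We prove their theorem in full generality by deleting one vertex at a time, in a single induction. The proof uses no trees, partition schemes or hypergraphs, and quotes no convergence theorem. It also weakens one hypothesis, which answers a question of theirs about hard spheres.

## 1. Known results and what is new

Integrating out the small objects of a repulsive binary mixture gives the large objects a renormalized activity and a multi-body interaction. The main result of Jansen and Tsagkarogiannis [JT, Theorems 3.8 and 3.9] is a convergence criterion for the resulting cluster expansion. For spheres of very different sizes it is much better than a direct application of the Kotecký–Preiss–Ueltschi criterion [KP, U].

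The proof of the convergence estimate in [JT] has four stages:

1. a tree partition scheme, given by Kruskal's algorithm for a specially chosen edge order;
2. a three-case lemma on the edges that this scheme adds to a tree;
3. a modified tree-graph inequality;
4. a summation over trees, for which they refer to [PU].

The formula for the partition function then uses a hypergraph expansion and the theorem of [U].

I know of no other proof. The canonical-ensemble version [NST] uses the same tree-graph inequality. Recent general multi-body criteria concern lattice gases [N] or repulsive finite-range potentials [HPP], and do not contain this result.

**What is new.** We replace all four stages by two identities, (6) and (7) below, and one induction.

Deleting a root of a graph and declaring its neighbours to be roots is the classical Kirkwood–Salsburg recursion; see [R, Chapter 4], [MP] and, for the graph formulation, [JK]. Applied directly, it loses the surface gain. Once a large object has been deleted, nothing records that other large objects must avoid it.

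Our remedy is to delete the clusters of small objects attached to a root one at a time, and to delete the root last. The graphs we use come from [JT]. So does the observation that large objects sharing such a cluster must be compatible.

Sections 3 and 4 prove the two theorems of [JT] from scratch, with one bound slightly improved. Section 5 is a by-product and is not needed for them. For spheres of radii $R>r$ in $\mathbb R^3$, it replaces the surface term $R^2r$ in the convergence condition by $Rr^2$. For interacting small spheres this was left open in [JT, Remark 6.5].

## 2. Notation and statements

All functions are measurable. Measures may be complex, with $\sigma$-finite total variation.

### Configurations

A *configuration* is a finite, possibly empty, family $V$ of labelled points. Subsets and partitions refer to the labels, and $\Pi(V)$ is the set of partitions of $V$. We write $+$ and $-$ for adding and removing points, and put $h^V=\prod_{v\in V}h(v)$. For a symmetric function $F$, set
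$$\int F(V)\,d_\lambda V=\sum_{n\ge0}\frac1{n!}\int F(v_1,\dots,v_n)\,d\lambda^n .$$

We use three elementary rules. They hold when everything is non-negative, and also when the integral on the right converges absolutely:
$$\int h^V\,d_\lambda V=\exp\int h\,d\lambda, \tag{1}$$
$$\int\sum_{N\subset V}F(N,V-N)\,d_\lambda V=\iint F(N,V)\,d_\lambda N\,d_\lambda V, \tag{2}$$
$$\int\sum_{\pi\in\Pi(V)}\prod_{C\in\pi}F(C)\,d_\lambda V=\exp\int_{C\neq\emptyset}F(C)\,d_\lambda C. \tag{3}$$

Rule (1) is the exponential series. Rule (2) is the identity $\frac1{n!}\binom nk=\frac1{k!(n-k)!}$. Rule (3) follows by iterating (2), since $k$ blocks can be ordered in $k!$ ways. By the same binomial identity, an integral over configurations in a disjoint union of two spaces is an iterated integral.

### The convergence estimate

Let $(\mathbb X_\ell,\widehat\mu)$ and $(\mathbb Y,\nu)$ be arbitrary measure spaces. Their points are called *stars* and *clouds*. The letters $X$ and $N$ will denote configurations of stars. Let
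$$f:\mathbb X_\ell^2\to[-1,0]\ \text{ (symmetric)},\qquad \zeta:\mathbb X_\ell\times\mathbb Y\to[-1,0],\qquad g:\mathbb X_\ell\times\mathbb Y\to[0,\infty).$$
Write $f_x=f(x,\cdot)$, $\zeta_Y=\zeta(\cdot,Y)$ and $g_Y=g(\cdot,Y)$. Put
$$H(X)=\prod_{\{x,x'\}\subset X}\bigl(1+f(x,x')\bigr),$$
and call $X$ *compatible* if $H(X)\ne0$.

A graph on a configuration of stars and clouds is *admissible* if no two clouds are adjacent and every cloud has at least two neighbours. Its *weight* is the product of $f$ over its star–star edges and $\zeta$ over its star–cloud edges. Let $\varphi_*(V)$ be the total weight of the connected admissible graphs on $V$.

We assume that, almost everywhere,
$$|\zeta_Y^X|\le g_Y^X\qquad\text{if $X$ is compatible and }|X|\ge2, \tag{A1}$$
$$|\zeta(x,Y)|\,\bigl|(1+\zeta_Y)^X-1\bigr|\le g(x,Y)\qquad\text{if $x+X$ is compatible}. \tag{A2}$$
This is Assumption 2 of [JT], with $g=|\tilde\zeta|$ and the common factor $H$ cancelled.

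Below, $dV$ means $d_\lambda V$ for $\lambda=|\widehat\mu|\oplus|\nu|$, and $dN$ means $d_{|\widehat\mu|}N$.

**Theorem A.** *Assume (A1) and (A2). Let $a:\mathbb X_\ell\to[0,\infty)$ and $b:\mathbb Y\to[0,\infty)$, and put*
$$\alpha(x)=\int|f_x|\,e^{a}\,d|\widehat\mu|,\qquad \beta(x)=\int g(x,Y)\,e^{b(Y)}\,d|\nu|(Y).$$
*Suppose that, for almost all $x$ and $Y$,*
$$\alpha(x)+\beta(x)\le a(x),\qquad \int g_Y\,e^a\,d|\widehat\mu|\le b(Y). \tag{4}$$
*Then, for almost all $x$ and $Y$,*
$$\int|\varphi_*(x+V)|\,dV\le e^{a(x)},\qquad \int|\varphi_*(Y+V)|\,dV\le e^{b(Y)}-1-b(Y). \tag{5}$$

This contains [JT, Theorem 3.8]. Removing the term $V=\emptyset$, which equals $1$, turns the first bound into theirs. The second bound is slightly stronger than their $e^{b(Y)}-1$.

### The binary mixture

Now let $\mathbb X=\mathbb X_\ell\sqcup\mathbb X_s$ consist of large and small objects. Let $\mu$ be an activity measure on $\mathbb X$, and let $f:\mathbb X^2\to[-1,0]$ be a symmetric Mayer function. Define $H$ on all configurations by the same formula as above.

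Let $\varphi(V)$ be the Ursell function, that is, the sum over connected graphs on $V$ of the product of $f$ over the edges. Splitting graphs into components gives
$$H(V)=\sum_{\pi\in\Pi(V)}\prod_{C\in\pi}\varphi(C).$$
The partition functions $Z$ and $Z_s$ are $\int H(V)\,d_\mu V$, taken over configurations in $\mathbb X$ and in $\mathbb X_s$ respectively.

Assumption 1 of [JT] asks for a function $c:\mathbb X_s\to[0,\infty)$ with
$$\int_{\mathbb X_s}|f_y|e^c\,d|\mu|\le c(y)\quad(y\in\mathbb X_s),\qquad \int_{\mathbb X_s}|f_x|e^c\,d|\mu|<\infty\quad(x\in\mathbb X_\ell). \tag{S}$$

The stars are now the large objects, and the clouds are the non-empty configurations of small objects. Put
$$d\nu(Y)=\varphi(Y)\,d_\mu Y,\qquad \zeta(x,Y)=(1+f_x)^Y-1,\qquad d\widehat\mu(x)=e^{\int\zeta(x,Y)\,d\nu(Y)}\,d\mu(x).$$
The effective Boltzmann factor is
$$\psi(X)=H(X)\exp\int u(X,Y)\,d\nu(Y),\qquad u(X,Y)=\sum_{J\subset X,\ |J|\ge2}\zeta_Y^J .$$
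Thus $-\int\zeta_Y^J\,d\nu(Y)$ is the effective multi-body potential of [JT]. The truncated function $\psi^{\mathsf T}$ is defined recursively by
$$\psi(X)=\sum_{\pi\in\Pi(X)}\prod_{C\in\pi}\psi^{\mathsf T}(C).$$

**Theorem B.** *Under (S), $\widehat\mu$ and $\psi$ are well defined. Suppose that the hypotheses of Theorem A also hold.*

*(i) For almost all $x$,*
$$\int_{X\ne\emptyset}|\psi^{\mathsf T}(x+X)|\,d_{|\widehat\mu|}X\le e^{a(x)}-1 .$$

*(ii) If $|\mu|(\mathbb X)<\infty$ and $\int e^a\,d|\widehat\mu|<\infty$, then*
$$Z=Z_s\exp\int_{X\neq\emptyset}\psi^{\mathsf T}(X)\,d_{\widehat\mu}X,$$
*and the integral converges absolutely.*

This is [JT, Theorem 3.9]. The condition $|\mu|(\mathbb X)<\infty$ says exactly that the series defining $Z$ converges absolutely. At the end of Section 4 we check that the finite-volume conditions used in [JT] imply it, and also imply $Z_s\neq0$.

## 3. Proof of Theorem A

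Let $X$ be a configuration of stars, called *roots*. Let $G(X;V)$ be the total weight of the admissible graphs on $X+V$ in which every component contains a root. Thus
$$G(\emptyset;V)=\mathbf 1_{V=\emptyset},\qquad G(x;V)=\varphi_*(x+V).$$
Split
$$G(x+X;V)=\sum_{j\ge0}G_j(x,X;V)$$
according to the number $j$ of clouds adjacent to the root $x$.

None of these conditions restricts the edges between two roots, and summing over those edges gives the factor $H$. Hence **$G$ and $G_j$ vanish unless their roots are compatible.**

### Two identities

*If $j=0$, delete $x$.* Its edges to $X$ are arbitrary. Its neighbours in $V$ form a set $N$ of stars, which become roots. This gives
$$G_0(x,X;V)=(1+f_x)^X\sum_{N\subset V}f_x^N\;G(X+N;\,V-N). \tag{6}$$

*If $j\ge1$, choose one of the $j$ clouds adjacent to $x$ and delete it.* Call this cloud $Y$. Its other neighbours form a subset of $X$ and a set $N$ of stars in $V$, not both empty. The stars in $N$ become roots. This gives
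$$j\,G_j(x,X;V)=\sum_{Y\in V}\sum_{N\subset V}\kappa\;G_{j-1}(x,X+N;\,V-N-Y), \tag{7}$$
where $Y$ runs over the clouds in $V$ and
$$\kappa=\zeta(x,Y)\,\zeta_Y^N\,\bigl[(1+\zeta_Y)^X-\mathbf 1_{N=\emptyset}\bigr].$$

Both deletions are bijections once the deleted vertex and its neighbours are fixed. Indeed, the deleted vertex has only stars as neighbours, so no remaining cloud changes its degree. Moreover, every component contains an old root before the deletion if and only if every component contains an old or new root after it.

In a non-zero term of (7), the roots $x+X+N$ are compatible. For such a term, almost everywhere,
$$|\kappa|\le g(x,Y)\,g_Y^N . \tag{8}$$
For $N=\emptyset$, this is (A2). For $N\neq\emptyset$, the square bracket lies in $[0,1]$ and we apply (A1) to $x+N$.

### The induction

Write $a(X)=\sum_{x\in X}a(x)$. Let $\|G(X)\|_n$ be the integral $\int|G(X;V)|\,dV$ restricted to at most $n$ vertices in total, roots included. Define $\|G_j(x,X)\|_n$ in the same way. We claim that, for all $n$ and $j$ and almost all $x$ and $X$,
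$$\|G(X)\|_n\le e^{a(X)},\qquad \|G_j(x,X)\|_n\le e^{a(X)+\alpha(x)}\,\frac{\beta(x)^j}{j!}. \tag{9}$$
By Fubini's theorem, such almost-everywhere bounds may be used inside the integrals below.

We always have $\|G(\emptyset)\|_n=1$, and for $n=0$ all other left-hand sides vanish. Assume (9) for $n$. The graphs on the right of (6) and (7) have one vertex fewer than those on the left.

Integrating (6), using (2) and then (1), gives
$$\|G_0(x,X)\|_{n+1}\le\int|f_x|^N\,e^{a(X)+a(N)}\,dN=e^{a(X)+\alpha(x)}.$$
Integrating (7) in the same way, using (8), gives
$$\begin{aligned}
j\,\|G_j(x,X)\|_{n+1}&\le e^{a(X)+\alpha(x)}\frac{\beta(x)^{j-1}}{(j-1)!}\int g(x,Y)\Bigl(\int g_Y^N\,e^{a(N)}\,dN\Bigr)d|\nu|(Y)\\
&\le e^{a(X)+\alpha(x)}\frac{\beta(x)^{j}}{(j-1)!},
\end{aligned} \tag{10}$$
because the inner integral is at most $e^{b(Y)}$, by (1) and (4). This proves the second bound in (9) for $n+1$. Summing it over $j$ and using (4) gives the first:
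$$\|G(x+X)\|_{n+1}\le e^{a(X)+\alpha(x)+\beta(x)}\le e^{a(X)+a(x)}.$$

Letting $n\to\infty$ in (9), we obtain $\int|G(X;V)|\,dV\le e^{a(X)}$. The case of a single root is the first bound in (5).

For the second bound, delete the cloud $Y$ and make its neighbours roots:
$$\varphi_*(Y+V)=\sum_{N\subset V,\ |N|\ge2}\zeta_Y^N\,G(N;V-N).$$
Only compatible $N$ contribute. So (2), (A1) and (4) give
$$\int|\varphi_*(Y+V)|\,dV\le\int_{|N|\ge2}g_Y^N\,e^{a(N)}\,dN\le\sum_{k\ge2}\frac{b(Y)^k}{k!}. \qquad\blacksquare$$

## 4. Proof of Theorem B

**The definitions make sense.** Apply Theorem A with $(\mathbb X_s,\mu)$ as the space of stars, with no clouds, and with $a=c$. It gives $\int|\varphi(y+V)|\,d_{|\mu|}V\le e^{c(y)}$ for almost all $y$, where $V$ consists of small objects. By (2), for every $h\ge0$,
$$\int\sum_{y\in Y}h(y)\,d|\nu|(Y)\le\int_{\mathbb X_s}h\,e^c\,d|\mu|. \tag{11}$$
Since $|\zeta(x,Y)|\le\sum_{y\in Y}|f(x,y)|$, condition (S) shows that $\zeta(x,\cdot)$ is $\nu$-integrable. As $|\zeta|\le1$, so is $Y\mapsto\zeta_Y^J$ for every $J\ne\emptyset$. Thus $\widehat\mu$ and $\psi$ are well defined, and $\widehat\mu$ has the same null sets as $\mu$ on $\mathbb X_\ell$.

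**(i)** Let $K$ be a configuration of clouds. In an admissible graph on $X+K$, each cloud chooses its neighbours independently, and every component contains a star. Computing the total weight of all admissible graphs in these two ways gives
$$H(X)\prod_{Y\in K}u(X,Y)=\sum_{\{C_1,\dots,C_k\}\in\Pi(X)}\ \sum_{K_1+\dots+K_k=K}\ \prod_{i=1}^k\varphi_*(C_i+K_i),$$
where the $K_i$ may be empty.

Integrate with respect to $d_\nu K$, using (1) on the left and (2) on the right. The integrals converge absolutely, because
$$|\varphi_*(C+K)|\le2^{|C|^2}\prod_{Y\in K}\ \sum_{J\subset C,\ |J|\ge2}|\zeta_Y^J| .$$
The result is
$$\psi(X)=\sum_{\pi\in\Pi(X)}\prod_{C\in\pi}\int\varphi_*(C+K)\,d_\nu K .$$
This is the recursion that defines $\psi^{\mathsf T}$, so $\psi^{\mathsf T}(X)=\int\varphi_*(X+K)\,d_\nu K$. Now (i) follows from the first bound in (5), after removing the term $V=\emptyset$.

**(ii)** Fix $X$, and consider the $\nu$-integrable function
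$$q(Y)=(1+\zeta_Y)^X-1=\sum_{x\in X}\zeta(x,Y)+u(X,Y).$$
For a configuration $V$ of small objects,
$$\begin{aligned}
H(X+V)&=H(X)\sum_{\pi\in\Pi(V)}\prod_{Y\in\pi}\varphi(Y)\bigl(1+q(Y)\bigr)\\
&=H(X)\sum_{U\subset V}H(V-U)\sum_{\pi\in\Pi(U)}\prod_{Y\in\pi}\varphi(Y)\,q(Y).
\end{aligned}$$
Here $U$ is the union of the blocks for which the term $q(Y)$ is chosen. By (2) and (3), the integral over $V$ equals $Z_s\,H(X)\exp\int q\,d\nu$. Integrating over $X$ therefore gives
$$Z=Z_s\int\psi(X)\,d_{\widehat\mu}X .$$
By (i) and (2),
$$\int_{X\ne\emptyset}|\psi^{\mathsf T}(X)|\,d_{|\widehat\mu|}X\le\int e^a\,d|\widehat\mu|<\infty .$$
So (3) applies with $F=\psi^{\mathsf T}$, and this proves (ii). $\blacksquare$

**The finite-volume conditions.** To form the ratio $Z/Z_s$, [JT] use the condition $\int_{\mathbb X_s}e^c\,d|\mu|<\infty$. Under it, (11) gives $|\nu|(\mathbb Y)<\infty$, and (3) gives $Z_s=e^{\nu(\mathbb Y)}\ne0$. Also $|\mu|\le e^{|\nu|(\mathbb Y)}|\widehat\mu|$ on $\mathbb X_\ell$, so $\int e^a\,d|\widehat\mu|<\infty$ implies $|\mu|(\mathbb X)<\infty$. Hence (ii) gives their formula for $\log(Z/Z_s)$.

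## 5. A by-product: from $R^2r$ to $Rr^2$

The proof needs (A2) only after integration over the cloud.

**Proposition C.** *Theorems A and B remain true with the following two changes. Replace (A2) by the assumption that, for some function $\sigma\ge0$ and almost all compatible $x+X$,*
$$\int|\zeta(x,Y)|\,\bigl|(1+\zeta_Y)^X-1\bigr|\,d|\nu|(Y)\le\sigma(x). \tag{A2$'$}$$
*Replace the definition of $\beta$ by*
$$\beta(x)=\sigma(x)+\int g(x,Y)\bigl(e^{b(Y)}-1\bigr)\,d|\nu|(Y).$$

*Proof.* Assumption (A2) and the formula for $\beta$ were used only to obtain (10). There, bound the integral of $|\kappa|$ for $N=\emptyset$ by $\sigma(x)$. For $N\neq\emptyset$, (8) still holds, and these terms contribute at most $\int g(x,Y)(e^{b(Y)}-1)\,d|\nu|(Y)$. The total is again at most $\beta(x)$. $\blacksquare$

Consider spheres in $\mathbb R^3$ of radii $R>r$, with activities $z_R$ and $z_r$. A large sphere may not overlap any other sphere. We treat two cases:

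- The small spheres are hard, and $|B(0,2r)|\,|z_r|\le e^{-1-\delta}$ for some $\delta\in(0,1]$.
- The small spheres do not interact, and $z_r$ is arbitrary. In this case put $\delta=1$.

In both cases (S) holds with $c=1$, and $d\widehat\mu=\widehat z_R\,dx$ for a constant $\widehat z_R$.

**Corollary D.** *There is a constant $C$, depending only on $\delta$, such that the condition*
$$|B(0,2R)|\,|\widehat z_R|\le\frac\delta e\,\exp\bigl(-C|z_r|Rr^2\bigr) \tag{12}$$
*implies the bounds (5) and Theorem B(i), with $a=1+C|z_r|Rr^2$ and a suitable $b$. In particular, the expansion in $\widehat z_R$ converges absolutely.*

*Proof.* Put
$$t_n=\frac{|z_r|^n}{(n-1)!}\int|\varphi(0,y_2,\dots,y_n)|\,dy_2\cdots dy_n .$$
Apply Theorem A to the small spheres alone, with activity $|z_r|e^\delta$ and $a=1$. By translation invariance, this gives
$$\sum_{n\ge1}t_n\,e^{\delta n}\le e^2|z_r|. \tag{13}$$
The clouds of size $n$ with a point in a given set $D$ have $|\nu|$-measure at most $|D|\,t_n$. Also, $\nu$-almost every cloud is connected by steps of length less than $2r$, since otherwise $\varphi(Y)=0$.

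*Condition (A1).* As in [JT], let $g(x,Y)$ be the indicator that $Y$ has a point in the shell $R-r\le|y-x|<R+r$. Suppose that $|x-x'|\ge2R$ and that a connected cloud meets both $B(x,R+r)$ and $B(x',R+r)$. Then it has a point in $B(x,R+r)$ and a point outside $B(x,R-r)$. Its steps are too short to jump over the shell, so $g(x,Y)=1$. This proves (A1).

Let $s$ be the volume of the shell and let $v=|B(0,2R)|$. Then $s/v\le r/R<1$.

*Condition (A2′).* Let $x+X$ be compatible. The integrand is the indicator that $Y$ meets both $B(x,R+r)$ and some $B(x',R+r)$ with $x'\in X$. A connected cloud of size $n$ with this property has a point in
$$D=B(x,R+r)\cap\bigcup_{x'\in X}B(x',R+h),\qquad h=2nr .$$
We claim that $|D|\le C_0Rh^2$ for an absolute constant $C_0$.

For $h\ge R$ this follows from $|D|\le v$. For $h<R$, only centres with $|x'-x|<4R$ contribute. There are at most $125$ of them, since the balls $B(x',R)$ are disjoint and lie in $B(x,5R)$. Each contributes at most the overlap of two balls of radius $R+h$ at distance $2R$, which is $\frac{2\pi}3h^2(3R+2h)$. This proves the claim.

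Hence (A2′) holds with
$$\sigma=4C_0Rr^2\sum_n n^2t_n\le C_1|z_r|Rr^2,$$
where $C_1$ depends only on $\delta$, by (13).

*Condition (4).* Take $b(Y)=\delta\,|Y|\,s/v$, where $|Y|$ is the size of the cloud. By convexity, $e^{b(Y)}-1\le(s/v)\,e^{\delta|Y|}$. So (13) gives
$$\int g(x,Y)\bigl(e^{b(Y)}-1\bigr)\,d|\nu|(Y)\le e^2|z_r|\,\frac{s^2}{v}\le C_2|z_r|Rr^2$$
for an absolute constant $C_2$. With $C=C_1+C_2$ we get $\beta\le a-1$.

Condition (12) says that $\alpha=v|\widehat z_R|e^a\le\delta\le1$. Hence $\alpha+\beta\le a$. It also gives
$$\int g_Y\,e^a\,d|\widehat\mu|\le|Y|\,s\,|\widehat z_R|\,e^a\le b(Y).$$
Proposition C now applies. $\blacksquare$
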